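# HIDDEN EXTENDERS WITHOUT PRIKRY FORCING

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\kappa$ be a singular strong limit cardinal and $K$ the core model. For each precovering set $X$, the covering lemma produces indiscernibles below $\kappa$ and assigns them to coordinates of extenders of $K$. Gitik and Mitchell [Git-Mit], continuing [Git1], proved that on sequences cofinal in $\kappa$ this assignment is eventually independent of $X$ in two cases: when $\operatorname{cf}\kappa>\omega$, and when $\{\alpha<\kappa\mid K\models o(\alpha)\ge\alpha^{+n}\}$ is bounded in $\kappa$ for some $n$. Gitik [Git2, Theorem 7.11] proved that independence can fail in the remaining case. In a generic extension, two precovering sets disagree about a common $\omega$-sequence of indiscernibles.

We give a short proof of Gitik's theorem (Theorem 5.2 below). The original proof builds an extender based Prikry forcing and projects it along an equivalence relation on conditions. It then constructs master conditions for elementary submodels, and identifies their indiscernibles through least winning strategies in a game. The later versions of this forcing, in [Git3] and [Mer2], also rest on a Prikry property and an equivalence of conditions.

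None of these steps is used here. We apply each extender once and add one Cohen function to the limit model, with conditions taken from the intersection of the finite iterates. An induction on sentences shows that the extension cannot distinguish seeds of the same type. The second precovering set then comes from a diagonalization, so the assignment never has to be computed.

Several ideas are borrowed. Types of growing depth, with one level lost at each back-and-forth step, are Gitik's [Git2, §2], as is the plan of making coordinates of equal type indistinguishable. Replacing Prikry forcing by an iterated ultrapower goes back to Bukovský [Buk] and Dehornoy [Deh]. Merimovich [Mer1] and Hayut [Hay] do this for extenders, with an auxiliary generic. Lemma 4.2 uses Vopěnka's argument [Jech, Theorem 15.46].

## 2. Types of Seeds

Assume that there is no sharp for an inner model with a strong cardinal. As in [Git2, §7], the ground model is $V=K$, so GCH holds. Let $\operatorname{cf}\kappa=\omega$, and suppose that $\{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+n}\}$ is unbounded in $\kappa$ for every $n$. "Almost all" means all but finitely many.

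Choose an increasing sequence $\langle\kappa_n\mid n<\omega\rangle$, cofinal in $\kappa$, with $o(\kappa_n)\ge\kappa_n^{+n+5}$. Put $\lambda_n=\kappa_n^{+n+4}$ and $H_n=H(\lambda_n)$. Restricting a long enough extender on $\kappa_n$ to seeds in $H_n$ gives an extender $E_n$ and an embedding $i_n:V\to\operatorname{Ult}(V,E_n)$ such that:

* $\operatorname{crit}i_n=\kappa_n$, $\ i_n(\kappa_n)>\lambda_n$, and $H_n\subseteq\operatorname{Ult}(V,E_n)$;
* every element of the ultrapower is $i_n(f)(x)$ for some $x\in H_n$ and some function $f$ on $V_{\kappa_n}$.

The ultrapower is closed under $\kappa_n$-sequences, because $H_n$ is. Write $\vec E=\langle E_n\mid n<\omega\rangle$.

**Definition 2.1.** For $x\in H_n$ let
$$tp_{n,0}(x)=\{A\subseteq V_{\kappa_n}\mid x\in i_n(A)\},$$
$$tp_{n,k+1}(x)=\big\langle tp_{n,k}(x),\ \{tp_{n,k}(\langle x,u\rangle)\mid u\in H_n\}\big\rangle .$$

Recall that $\gamma$ is a *generator* of $E_n$ if $\gamma\ne i_n(f)(a)$ for all $f$ and all $a\in\gamma^{<\omega}$.

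**Lemma 2.2.** *There are generators $\gamma_n<\gamma_n'$ of $E_n$ in the interval $(\kappa_n^{++},\lambda_n)$ with $tp_{n,n+1}(\gamma_n)=tp_{n,n+1}(\gamma'_n)$.*

**Proof.** Let $\xi<\lambda_n$. Fewer than $\lambda_n$ ordinals below $\lambda_n$ have the form $i_n(f)(a)$ with $a\in\xi^{<\omega}$, since only functions $f:\kappa_n^{<\omega}\to\kappa_n$ matter. The least ordinal not of this form is a generator in $[\xi,\lambda_n)$. So there are $\lambda_n$ generators below $\lambda_n$. By GCH and induction on $k$, the map $tp_{n,k}$ takes at most $\kappa_n^{+k+2}$ values. Hence $tp_{n,n+1}$ takes fewer than $\lambda_n$ values. $\square$

Fix such sequences $\gamma=\langle\gamma_n\mid n<\omega\rangle$ and $\gamma'=\langle\gamma'_n\mid n<\omega\rangle$.

**Definition 2.3.** Let $B=\prod_n H_n$. For $b,b'\in B$, write $b\sim b'$ if

1. $tp_{n,0}(b_n)=tp_{n,0}(b'_n)$ for all $n$, and
2. for each $k$, $\ tp_{n,k}(b_n)=tp_{n,k}(b'_n)$ for almost all $n$.

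Let $b\oplus u=\langle\langle b_n,u_n\rangle\mid n<\omega\rangle$.

**Lemma 2.4.** *Suppose that $b\sim b'$, and that for each $n$ either $b_n=b'_n$ or $tp_{n,1}(b_n)=tp_{n,1}(b'_n)$. Then for every $u\in B$ there is $u'\in B$ with $b\oplus u\sim b'\oplus u'$.*

**Proof.** If $b_n=b'_n$, put $u'_n=u_n$. Otherwise take the largest $k\le n$ with $tp_{n,k+1}(b_n)=tp_{n,k+1}(b'_n)$, and choose $u'_n$ with $tp_{n,k}(\langle b_n,u_n\rangle)=tp_{n,k}(\langle b'_n,u'_n\rangle)$. These $k$ tend to infinity with $n$. $\square$

## 3. The Iterated Ultrapower

Let $M_0=V$ and $M_{n+1}=\operatorname{Ult}(M_n,j_n(E_n))$, where $j_{m,n}:M_m\to M_n$ are the iteration maps and $j_n=j_{0,n}$. Let $M$ be the transitive direct limit, with maps $j_{n,\omega}$ and $j=j_{0,\omega}$. For $b\in B$ put
$$\hat b_n=j_n(b_n).$$
We use the following standard facts.

**(a)** The map $j_n$ fixes $\kappa_n$ and $\lambda_n$, and $\operatorname{crit}j_{n,\omega}=\kappa_n$. Also $j(\kappa_n)<\kappa_{n+1}$, so $j$ fixes $\kappa$, $\kappa^+$ and $\kappa^{++}$.

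**(b)** The iteration from stage $n$ on is definable in $M_n$ from $j_n(\vec E)$ and $n$. For $m\ge n$ we have $M\subseteq M_m\subseteq M_n$, and $M_m$ is closed under $\kappa_n$-sequences lying in $M_n$. The models $M_n$ and $M$ have the same $H(\lambda_n)$. In particular, $M$ has no inaccessible cardinal in $(\kappa_n,\lambda_n)$.

**(c)** The tuple $\hat b\restriction n$ is fixed by $j_{n,\omega}$. By Łoś's theorem, $M_n\models\chi(\hat b\restriction n,j_n(w))$ holds iff $\{t\mid\chi(t,w)\}$ is large for the product of the ultrafilters $tp_{k,0}(b_k)$, $k<n$. The same is true of $M\models\chi(\hat b\restriction n,j(w))$.

A *term of arity $n$* is a function $f\in V$ on $\prod_{k<n}V_{\kappa_k}$. Its value at $b\in B$ is
$$f[b]=j(f)(\hat b\restriction n).$$
This value depends only on $b\restriction n$.

**Lemma 3.1.** *Let $x_i\in\operatorname{ran}j_{n_i,\omega}$ for $i<\omega$. There are $b\in B$ and terms $f_i$ of arity $n_i$ such that $x_i=f_i[b]$ for all $i$.*

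**Proof.** We first show by induction that each element of $M_n$ has the form $j_n(f)(\hat b\restriction n)$. An element of $M_{n+1}$ is $y=j_{n,n+1}(F)(z)$ with $F\in M_n$ and $z\in j_n(H_n)$. Apply the induction hypothesis to the pair $\langle F,z\rangle$ to write
$$F=j_n(f)(\hat b\restriction n),\qquad z=j_n(e)(\hat b\restriction n),$$
where $e$ takes values in $H_n$. Then $e\in H_n$, so we may set $b_n=e$. Now
$$y=j_{n+1}(f)(\hat b\restriction n)\big(\hat b_n(\hat b\restriction n)\big),$$
which has the required form.

Applying $j_{n_i,\omega}$, we represent each $x_i$ by means of some $b^i\in B$. The single sequence $b_n=\langle b^i_n\mid i<\omega\rangle$ then serves for all $i$. $\square$

**Definition 3.2.** For $x,x'\in{}^\omega M$, write $x\approx x'$ if there are $b\sim b'$ and terms $f_i$ with $x_i=f_i[b]$ and $x'_i=f_i[b']$ for all $i$.

By (c), if $x\approx x'$ then corresponding finite parts of $x$ and $x'$ satisfy the same formulas in $M$, with parameters from $\operatorname{ran}j$.

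Put $\delta_n=j_n(\gamma_n)$ and $\delta'_n=j_n(\gamma'_n)$. Thus $\kappa_n<\delta_n<\delta'_n<\lambda_n$.

**Lemma 3.3.** *Let $h\in M$ be a function on $\kappa^{<\omega}$. For almost all $n$, neither $\delta_n$ nor $\delta'_n$ is the value of $h$ at a sequence of smaller ordinals.*

**Proof.** For large $n$ we can write $h=j_{n,\omega}(h_n)$. Suppose $h(a)=\delta_n$ with $a\in\delta_n^{<\omega}$. Since $j_{n+1,\omega}$ fixes $a$ and $\delta_n$, we get $j_{n,n+1}(h_n)(a)=\delta_n$. This is impossible, because $\delta_n$ is a generator of $j_n(E_n)$ in $M_n$. The same argument applies to $\delta'_n$. $\square$

## 4. The Forcing

**Definition 4.1.** Let $\mathcal P$ be the set of partial functions from $\kappa^+$ to $\kappa^{<\omega}$ that have bounded domain and belong to every $M_n$. Stronger conditions are larger functions.

We have $|\mathcal P|=\kappa^+$. By (b), $\mathcal P$ is definable in $M_n$ from $j_n(\vec E)$ and $n$, and it is closed there under increasing unions of length at most $\kappa_n$. In particular, it adds no $\omega$-sequences to $V$.

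Every condition $p$ is a countable union of sets in $M$. To see this, take $\alpha<\kappa^+$ containing $\operatorname{dom}p$, and a surjection $e:\kappa\to\alpha\times\kappa^{<\omega}$ in $M$. Each $e^{-1}[p]\cap\kappa_n$ lies in $M_n$, hence in $M$. Conversely, a partial function from $\kappa^+$ to $\kappa^{<\omega}$ with bounded domain that is a countable union of sets in $M$ is a condition, since every $M_n$ is closed under $\omega$-sequences.

Let $g:\kappa^+\to\kappa^{<\omega}$ be $\mathcal P$-generic over $V$. Our model is $M[g]$.

Let $\mathcal L$ be the class of propositional sentences in $M$ built from the atoms "$\dot g(\xi)=\eta$" by negations and conjunctions of arbitrary sets of sentences. Write $p\Vdash\varphi$ if $p$ forces that the generic function satisfies $\varphi$. Then:

* $p\Vdash\dot g(\xi)=\eta$ iff $\langle\xi,\eta\rangle\in p$;
* $p\Vdash\bigwedge\Phi$ iff $p\Vdash\psi$ for every $\psi\in\Phi$;
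* $p\Vdash\neg\psi$ iff no condition compatible with $p$ forces $\psi$.

Hence every $M_n$ computes this relation correctly.

**Lemma 4.2.** *$M[g]$ is a set generic extension of $M$, with the same cardinals and the same bounded subsets of $\kappa$. For each formula $\vartheta$ with parameters in $M$ there is $\varphi\in\mathcal L$ such that every $V$-generic $g$ satisfies*
$$g\models\varphi\iff M[g]\models\vartheta(g).$$

**Proof.** Let $T=\{\varphi\in\mathcal L\mid\emptyset\Vdash\varphi\}$. Fix a limit ordinal $\theta$ so large that every sentence is forced to be equivalent to one in $j(V_\theta)$.

The set $\{y\in j_n(V_\theta)\mid j_{n,\omega}(y)\in T\}$ is definable in $M_n$ from parameters in $\operatorname{ran}j_n$. So it equals $j_n(T_n)$ for some $T_n\in V$. For $\varphi\in j(V_\theta)\cap\operatorname{ran}j_{n,\omega}$, it follows that $\varphi\in T$ iff $\varphi\in j(T_n)$. Therefore
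$$T\cap j(V_\theta)=j\Big(\bigcup_m\bigcap_{n\ge m}T_n\Big)\in M .$$

Let $Q=\{\varphi\in\mathcal L\cap j(V_\theta)\mid\neg\varphi\notin T\}$, with $\varphi$ stronger than $\psi$ when $(\varphi\to\psi)\in T$. Then $Q\in M$, and $G=\{\varphi\in Q\mid g\models\varphi\}$ is a filter. If $D\in M$ is dense in $Q$, then $\bigvee D$ is forced. Otherwise its negation would be equivalent to a member of $Q$ incompatible with all of $D$. Thus $G$ is $M$-generic. Over $M$, each of $G$ and $g$ is definable from the other, so $M[G]=M[g]$. Given $\vartheta$, let $\varphi$ be the disjunction of the members of $Q$ that force $\vartheta(\dot g)$ over $M$.

Since $|\mathcal P|=\kappa^+$, the forcing $Q$ is $\kappa^{++}$-c.c. in $M$. Finally, $M[g]\subseteq M_n[g]$, and $g$ adds no $\kappa_n$-sequences of ordinals to $M_n$. So $\kappa^+$ is preserved, and each bounded subset of $\kappa$ in $M[g]$ lies in every $M_n$, hence in $M$. $\square$

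Let $S$ be the set of all functions from $\omega$ to $\kappa^{<\omega}$. Note that $S\subseteq\mathcal P$.

**Lemma 4.3.** *$S\subseteq M[g]$. If $R\subseteq S$ is definable in $M[g]$ from parameters in $M$, then $R=\{p\in S\mid p\Vdash\varphi\}$ for some $\varphi\in\mathcal L$.*

**Proof.** Call a condition *total* if its domain is an ordinal. Total conditions are dense. By genericity, each total $q$ occurs as a segment $\langle g(\alpha+\xi)\mid\xi\in\operatorname{dom}q\rangle$ of $g$. So $q\in M[g]$, and in particular $S\subseteq M[g]$.

Let $g^q$ be $g$ with its initial segment overwritten by $q$. It is $V$-generic, since the cones of conditions extending $q$ and $g\restriction\operatorname{dom}q$ are isomorphic. Also $M[g^q]=M[g]$, since both models contain all total conditions.

Let $\vartheta$ define $R$, and apply Lemma 4.2 to the statement $\vartheta(g\restriction\omega)$ to get $\varphi$. If $p\in S$ and $q$ is any total extension of $p$, then $g^q\models\varphi$ iff $p\in R$. So if $p\in R$, no extension of $p$ forces $\neg\varphi$. If $p\notin R$, no extension of $p$ forces $\varphi$. $\square$

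Say that $x\in{}^\omega M$ *presents* $(\varphi,p)$ if $x_0=\varphi\in\mathcal L$ and $\bigcup_{i>0}x_i=p\in\mathcal P$. The next lemma is the main point.

**Lemma 4.4.** *If $x\approx x'$ and $x$ presents $(\varphi,p)$, then $x'$ presents a pair $(\varphi',p')$, and*
$$p\Vdash\varphi\iff p'\Vdash\varphi'.$$

**Proof.** Finite parts of $x$ and $x'$ satisfy the same formulas in $M$. So $x'_0$ is a sentence with the same main connective as $\varphi$, and the $x'_i$ for $i>0$ are pairwise compatible conditions. Hence $x'$ presents a pair. We prove the equivalence by induction on the rank of $\varphi$.

Let $b\sim b'$ and $\langle f_i\mid i<\omega\rangle$ witness $x\approx x'$. Fix $m$ such that $tp_{n,1}(b_n)=tp_{n,1}(b'_n)$ for all $n\ge m$. We first check that replacing $b'\restriction m$ by $b\restriction m$ does not change the truth value of $p'\Vdash\varphi'$. We have
$$j(f_i)=j_{m,\omega}(j_m(f_i)),\qquad \hat b'_n=j_{m,n}(j_m(b'_n))\quad(n\ge m).$$
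So "$p'\Vdash\varphi'$" is a statement in $M_m$ about $\hat b'\restriction m$ and the $j_m$-images of $\vec E$, $\langle f_i\mid i<\omega\rangle$ and $b'\restriction[m,\omega)$. By (c), its truth value is unchanged when $\hat b'\restriction m$ is replaced by $\hat b\restriction m$.

We may therefore assume $b'\restriction m=b\restriction m$. This reduction leaves $\varphi$ and $p$ as they were. Lemma 2.4 now applies in both directions, and with Lemma 3.1 it gives:

$(*)$ For every $y\in{}^\omega M$ there is $y'\in{}^\omega M$ such that $\langle x_0,y_0,x_1,y_1,\dots\rangle\approx\langle x'_0,y'_0,x'_1,y'_1,\dots\rangle$. Likewise, for every $y'$ there is such a $y$.

*Case 1: $\varphi$ is the atom $\dot g(\xi)=\eta$.* Then $p\Vdash\varphi$ iff $\langle\xi,\eta\rangle\in x_i$ for some $i>0$. For each $i$ this is a statement in $M$ about $x_0$ and $x_i$, so it transfers.

*Case 2: $\varphi=\bigwedge\Phi$ and $\varphi'=\bigwedge\Phi'$.* By $(*)$, every $\psi\in\Phi$ has a partner $\psi'\in\Phi'$ with $\langle\psi,x_1,x_2,\dots\rangle\approx\langle\psi',x'_1,x'_2,\dots\rangle$, and every $\psi'\in\Phi'$ has such a partner in $\Phi$. Apply the induction hypothesis to $\psi$.

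*Case 3: $\varphi=\neg\psi$ and $\varphi'=\neg\psi'$.* Let $q$ be compatible with $p$. Write $q=\bigcup_i y_i$ with $y_i\in M$, and take $y'$ from $(*)$. Then $q'=\bigcup_i y'_i$ is a condition compatible with $p'$, because compatibility is checked two pieces at a time. Moreover $\langle\psi,y_0,y_1,\dots\rangle\approx\langle\psi',y'_0,y'_1,\dots\rangle$, so by induction $q\Vdash\psi$ iff $q'\Vdash\psi'$. In the same way, every $q'$ compatible with $p'$ has such a partner $q$. $\square$

## 5. Precovering Sets in the Extension

We recall the covering lemma from [Git-Mit, §1]; see also [Mit]. Fix a regular $\tau\ge(2^\kappa)^+$. A *precovering set* is an $X\prec H(\tau)$ such that ${}^\omega X\subseteq X$, $|X|<\kappa$, and $X\cap\kappa$ is cofinal in $\kappa$. Let $\pi$ be the inverse of its transitive collapse, and use bars for preimages under $\pi$.

One iterates $K$ until it agrees with $\bar K$ below $\bar\kappa$. Suppose the iteration drops. Let $\bar{\mathfrak m}$ be its last model, and let $\tilde\pi:\bar{\mathfrak m}\to\mathfrak m\in K$ be the canonical extension of $\pi\restriction\bar\kappa$. Consider a step past the last drop, at which an extender $F$ with critical point $\bar a$ is applied to a mouse $\bar{\mathfrak m}_a$. The ordinal $a=\pi(\bar a)$ is a *principal indiscernible*, and $\pi''[\bar a,\operatorname{len}F)$ is its *block*. Let $e_a:\bar{\mathfrak m}_a\to\mathfrak m$ be the iteration map followed by $\tilde\pi$.

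The set $I^X$ of *indiscernibles* is the union of the blocks. The *assignment* is
$$\beta^X(\nu)=e_a(\bar\nu)\qquad\text{for $\nu$ in the block of $a$.}$$
Thus $\nu$ is an indiscernible for the coordinate $\beta^X(\nu)$ of an extender on $\beta^X(a)$. This coordinate is the last entry of the triple attached to $\nu$ in [Git2, §7]. If the iteration does not drop, then $X\cap\kappa$ is covered by a set in $K$ of size less than $\kappa$, and we put $I^X=\emptyset$.

**The Covering Lemma.** *For every precovering set $X$ there are $\rho<\kappa$ and a function $h:\kappa^{<\omega}\to On$ in $K$ such that:*

1. *every $\nu\in X\cap[\rho,\kappa)$ outside $I^X$ belongs to $h''\nu^{<\omega}$;*
2. *principal indiscernibles are inaccessible in $K$, and each $\nu\in I^X$ lies in the block of the largest principal indiscernible $a\le\nu$;*
3. *on the block of $a$, the map $\beta^X$ is one-to-one and takes its values in $h''a^{<\omega}$.*

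When the iteration drops, $h$ is the Skolem function of $\mathfrak m$. The blocks are disjoint intervals of $X$ because extenders do not overlap. Clauses 1 and 3 reflect two facts: each mouse is the Skolem hull of its projectum and the generators of the earlier extenders, and the embeddings preserve Skolem functions.

We apply this in $M[g]$. By Lemma 4.2 and the invariance of $K$ under set forcing, the core model of $M[g]$ is $M$.

**Lemma 5.1.** *In $M[g]$, let $X$ be a precovering set containing every $\delta_n$ and $\delta'_n$, and let $h$ be given by the Covering Lemma. For almost all $n$, both $\delta_n$ and $\delta'_n$ are in $I^X$, and there is $\xi_n\in\kappa_n^{<\omega}$ with*
$$\beta^X(\delta_n)=h(\xi_n)\ne\beta^X(\delta'_n).$$

**Proof.** By Lemma 3.3 and clause 1, both ordinals are indiscernibles for almost all $n$. There is no inaccessible of $M$ in $(\kappa_n,\lambda_n)$. So by clause 2 they lie in the block of the same $a\le\kappa_n$. Now apply clause 3. $\square$

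**Theorem 5.2 (Gitik).** *Assume $V=K$ and there is no sharp for an inner model with a strong cardinal. Suppose that $\operatorname{cf}\kappa=\omega$ and that $\{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+n}\}$ is unbounded in $\kappa$ for every $n$. Then there is a cardinal preserving generic extension, with no new bounded subsets of $\kappa$, in which the following holds. There are precovering sets $X,Y$ and an increasing $\omega$-sequence $s\in X\cap Y$, cofinal in $\kappa$, such that for every $n$*
$$s_n\in I^X\cap I^Y\qquad\text{and}\qquad\beta^X(s_n)\ne\beta^Y(s_n).$$

**Proof.** It suffices to find $X$, $Y$ and $s$ in $M[g]$. Then, by Lemma 4.2, $M$ satisfies that some forcing produces such an extension. Since $j$ is elementary and $j(\kappa)=\kappa$, so does $V$.

In $M[g]$ the cardinal $\kappa$ is a strong limit, so there is a precovering set $X$ containing every $\delta_n$ and $\delta'_n$. Take $h$ and $\xi=\langle\xi_n\mid n<\omega\rangle$ from Lemma 5.1, with $\xi_n=\emptyset$ at the finitely many exceptional $n$. Then $\xi\in V$.

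For $s\in{}^\omega\kappa$ and $\eta\in S$, define $p_{s,\eta}\in S$ by $p_{s,\eta}(n)=\langle s_n\rangle{}^\frown\eta_n$. In $M[g]$, let $R$ be the set of all $p_{s,\eta}$ for which some precovering set $Y\ni s$ satisfies
$$s_n\in I^Y\ \text{ and }\ \beta^Y(s_n)=h(\eta_n)\quad\text{for almost all }n. \tag{1}$$
This set is definable from $\kappa,\tau,h\in M$. Let $\varphi$ be the sentence that Lemma 4.3 gives for $R$. The set $X$ witnesses $p_{\delta,\xi}\in R$, so $p_{\delta,\xi}\Vdash\varphi$.

Since $j_{n,\omega}$ fixes $\xi_n$, Lemma 3.1 gives $u\in B$, a term $f$ of some arity $m$, and terms $f_n$ *of arity $n$*, such that
$$\varphi=f[u],\qquad \xi_n=f_n[u].$$
We may assume that $f_n$ takes its values in $\kappa_n^{<\omega}$. By Lemma 2.4 there is $u'$ with $\gamma\oplus u\sim\gamma'\oplus u'$.

Working in $V$, define $c,v\in B$ by recursion. At stage $n$ the value $\eta_n=f_n[v]$ is already determined, since it depends only on $v\restriction n$. Put
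$$\langle c_n,v_n\rangle=\begin{cases}\langle\gamma'_n,u'_n\rangle&\text{if }n\ge m\text{ and }h(\eta_n)=h(\xi_n),\\ \langle\gamma_n,u_n\rangle&\text{otherwise.}\end{cases}$$
Let $s_n=\hat c_n$, which is $\delta'_n$ in the first case and $\delta_n$ in the second. We have $s\in M[g]$ by Lemma 4.3, so $s\in X$ by the closure of $X$. In either case Lemma 5.1 gives
$$s_n\in I^X\ \text{ and }\ \beta^X(s_n)\ne h(\eta_n)\quad\text{for almost all }n. \tag{2}$$

On the other hand, $\gamma\oplus u\sim c\oplus v$, and $f[v]=f[u]=\varphi$ because $v\restriction m=u\restriction m$. Present $(\varphi,p_{\delta,\xi})$ and $(\varphi,p_{s,\eta})$ by listing first $\varphi$ and then the one-point pieces of the condition. These two presentations are the values of the same terms at $\gamma\oplus u$ and at $c\oplus v$. By Lemma 4.4, $p_{s,\eta}\Vdash\varphi$, and so $p_{s,\eta}\in R$.

Let $Y$ be a witness. By (1) and (2), $\beta^X(s_n)\ne\beta^Y(s_n)$ for almost all $n$. Deleting finitely many terms of $s$ completes the proof. $\square$

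If the unboundedness hypothesis holds at a cardinal of uncountable cofinality, then it holds at a smaller cardinal of cofinality $\omega$, to which the theorem applies.

**Remark 5.3.** As in [Git2], one can make $X$ and $Y$ agree about the principal indiscernibles and their measurable cardinals. Put $z=\langle j(\kappa_n)\mid n<\omega\rangle\in M$ into $X$, and require $z\in Y$ in the definition of $R$. Let $Z$ be either set, let $n$ be large, and keep the original indexing of $s$.

The principal indiscernible of $s_n$ in $Z$ is at most $\kappa_n$. It cannot be smaller, since its extender would then overlap the measurable cardinal $\bar\kappa_n$. So it is $\kappa_n$.

The ordinal $\beta^Z(\kappa_n)$ exceeds $\kappa_n$, and by clause 3 it lies in $\operatorname{ran}j_{n,\omega}$. Hence it is at least $j(\kappa_n)$. Conversely, $\bar z\in\bar{\mathfrak m}$, since $\bar{\mathfrak m}$ contains the subsets of $\bar\kappa$ in $\bar K$. So for large $n$ the range of $e_{\kappa_n}$ contains $z$, and therefore $j(\kappa_n)$. The least ordinal $\ge\kappa_n$ in that range is $\beta^Z(\kappa_n)$. Thus $\beta^X(\kappa_n)=\beta^Y(\kappa_n)=j(\kappa_n)$.
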